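\documentclass[conference,onecolumn,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\KLD}[2]{D_{\mathrm{KL}}[#1\|#2]}
\newcommand{\infD}[2]{D_{\infty}[#1\|#2]}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Entropy}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Unif}{\mathcal{U}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\lvl}{\mathcal{H}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\esc}{\mathsf{esc}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Tree-Coded Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In channel simulation, Alice holds a target distribution $Q$ and sends a short message from which Bob produces an exact sample of $Q$, with the help of a shared coding distribution $P$.
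Flamich and Theis \cite{agrs} showed that greedy rejection sampling (GRS) needs only logarithmically more than $\KLD{Q}{P}$ bits, and that its expected runtime is $2^{\infD{Q}{P}}$.
For $n$-dimensional product targets this runtime is exponential in $n$. To our knowledge, so is that of every later general protocol with logarithmic redundancy.
We introduce tree-coded rejection sampling (TCRS), an exact protocol with logarithmic redundancy and subexponential runtime.
For product targets with bounded coordinatewise density ratios, its expected runtime is $n^{\Oh(1)}2^{\Oh(\sqrt{\KLD{Q}{P}})}$.
For $n$ uses of a memoryless channel with mutual information $I$, it needs $nI+\frac12\log n+\Oh(1)$ bits and $2^{\Oh(\sqrt n)}$ time, provided that GRS has finite expected runtime on a single use. This covers all finite-alphabet channels and the Gaussian channel.
For autoregressive targets accessed through queries, we show that no protocol can improve on the square root.
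Finally, we prove the conjecture of Flamich and Theis on adaptive GRS for one-dimensional Gaussians.
\end{abstract}

\section{Introduction}
\noindent
Channel simulation asks two parties, Alice and Bob, to turn a few bits of communication into a sample \cite{harsha}.
They agree in advance on a coding distribution $P$ and a source of common randomness.
Alice is then handed a target $Q$, and her message must let Bob output $X\sim Q$.
Two costs matter: the length of the message and the time needed to find it.

The first cost is well understood.
When the target is $P_{X\mid Z}$ for a random input $Z$ and $I=I[X;Z]$, it suffices to send $I+\log(I+1)+\Oh(1)$ bits \cite{sfrl,agrs,ringtoss}, and Li recently found the asymptotically optimal constant \cite{li2026}.
For $n$ uses of a non-singular memoryless channel, the optimal redundancy over the mutual information is $(\frac12+o(1))\log n$ \cite{sw,fsw}.

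The second cost is the main obstacle in high dimensions.
Flamich and Theis \cite{agrs} proved that the expected runtime of their adaptive greedy rejection sampler (AGRS) is at most $2^{\infD{Q}{P}}$, with equality for GRS.
They asked whether $\Oh(2^{\KLD{Q}{P}})$ is attainable.
Goc and Flamich \cite{goc} showed that no rejection sampler with i.i.d.\ proposals from $P$ beats $2^{\infD{Q}{P}}$, so faster protocols have relied on structure.
Partitioning the space gives runtime $\Oh(\KLD{Q}{P}+1)$ for unimodal density ratios in one dimension \cite{gprs,grc}, but applying this to each coordinate pays an overhead $n$ times.
Polar and other linear codes attain the optimal rate in polynomial time for several channels with discrete input or output \cite{polarsim,zhaoli,softbinary}; see also \cite{rowan}.
These efficient schemes are not known to have logarithmic redundancy.
To our knowledge, the best runtime for redundancy $\Oh(\log n)$ has remained $2^{\Theta(n)}$, even for the binary symmetric and Gaussian channels.

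\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{Target $Q$, shared parameters $a,w,\ell_0,\lmax$}
Privately draw $X_0\sim Q$ and its label $\Gamma$\;
\For{$k=1$ \KwTo $\infty$}{
  \eIf{$\Gamma=\esc$}{
    Draw $X_k\sim Q$ by coordinatewise sampling from shared proposals\;
    \lIf{$f^*$ trials at $X_k$ all fail}{\KwRet{$X_k,k$}}
  }{
    $(W,F)\gets\Gamma$\;
    Draw a shared level $\ell_k\sim\Unif(\ell_0+Ww+[0:w-1])$\;
    \If{$0\le\ell_k\le\lmax$}{
      Draw a shared tree code of level $\ell_k$ and a shared dither\;
      \If{the search returns a message $J_k$, with codeword $X_k$}{
        $U_k\sim\Unif([0,1))$\;
        \lIf{$U_k<2^{-\ell_k-5}r(X_k)$ and $F$ trials at $X_k$ all fail}{\KwRet{$X_k,k$}}
      }
    }
  }
}
\caption{Tree-coded rejection sampling. Codes, searches, trials and labels are defined in Section~\ref{sec:tcrs}.}
\label{alg:tcrs}
\end{algorithm}

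\textit{Contributions.}
We show that logarithmic redundancy does not require exponential time. Write $D=\KLD{Q}{P}$.
\begin{itemize}
\item We introduce \textit{tree-coded rejection sampling} (TCRS) and prove that it is exact. Its runtime is governed by how far the accumulated log-density strays from a straight line as the coordinates are revealed (Theorems~\ref{thm:correct}--\ref{thm:runtime}).
\item For every product target with bounded coordinatewise density ratios, TCRS has logarithmic redundancy and lowers the runtime from $2^{\infD{Q}{P}}\ge 2^D$ to $n^{\Oh(1)}2^{\Oh(\sqrt D)}$ (Theorem~\ref{thm:product}). The factors may all differ and are unknown to Bob.
\item We give a family of autoregressive targets on which every protocol with redundancy $\Oh(\log n)$ needs $2^{\Omega(\sqrt{n/\log n})}$ queries, while TCRS needs $2^{\Oh(\sqrt{n\log n})}$ (Theorem~\ref{thm:lower}).
\item For memoryless channels, including the Gaussian channel, TCRS has redundancy $\frac12\log n+\Oh(1)$ and runtime $2^{\Oh(\sqrt n)}$ (Theorem~\ref{thm:memoryless}).
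\item We prove that the one-dimensional Gaussian sampler of \cite{agrs} is correct and has runtime $\Oh(D+1)$, as conjectured there. Its average runtime is in fact at most an iterated logarithm of $I$ plus a constant (Theorem~\ref{thm:conjecture}).
\end{itemize}

\section{Background}
\label{sec:background}
\noindent
\textit{Notation:}
We write $\log$ for the binary logarithm and measure all information in bits.
Let $[i:j]=\{i,\dots,j\}$, $[n]=[1:n]$, $y^+=\max\{y,0\}$ and $y^-=(-y)^+$.
We fix a finite version of $r=dQ/dP$ and put $\imath=\log r$.
Thus $D=\Exp_Q[\imath]$, which we assume finite, and $\infD{Q}{P}$ is the essential supremum of $\imath$.
Since $-r\log r\le1$,
\begin{equation}
\Exp_Q[\imath^-]\le1\qquad\text{and}\qquad\Exp_Q[\imath^+]\le D+1. \label{eq:parts}
\end{equation}
The Elias gamma code describes an integer $k\ge1$ in at most $1+2\log k$ bits.
Implied constants are absolute unless we say otherwise.

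\textit{Channel Simulation:}
Alice's message comes from a prefix-free code, which may depend on the common randomness.
The \textit{codelength} is the expected length of the message, and the \textit{redundancy} is the codelength minus $D$.
We take $P$ to be a product of $n\ge1$ Borel probability measures on Polish spaces, so $n=1$ is the general problem.
Each factor is the image of $\Unif([0,1))$ under a measurable map.
We may pull $r$ back along these maps and let Bob apply them to his output.
This preserves the divergences and any product structure of $Q$.
Hence we assume that $P$ is uniform on $[0,1)^n$, and we add points coordinatewise modulo $1$.

\textit{Computational Model:}
We reveal the coordinates in an order $\pi$, which the parties agree to take either as the identity or as a uniformly random permutation.
Let $r^\pi_t(x)$ be the integral of $r(x)$ over $x_{\pi(t+1)},\dots,x_{\pi(n)}$.
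This is the marginal density of the first $t$ revealed coordinates, with $r_0^\pi=1$ and $r_n^\pi=r$.
For a product target with factor densities $q_i$, it is $\prod_{s\le t}q_{\pi(s)}(x_{\pi(s)})$.
We charge one unit for an elementary operation on reals, for reading a private or shared random variable, and for evaluating $r^\pi_t$ or one of the conditional densities below.
The \textit{runtime} is Alice's expected total cost, which includes all the work of finding her proposals.
The integers in our codes have polynomially many bits.

\textit{Coordinatewise Sampling:}
We need one simple protocol that is fast but wasteful.
Suppose the parties share distributions $P'_1,\dots,P'_n$ on $[0,1)$.
Suppose also that Alice knows numbers $M_i\ge1$ such that, under $Q$, the conditional density of $X_i$ given $X_1,\dots,X_{i-1}$ with respect to $P'_i$ is at most $M_i$.
Ordinary rejection sampling of one coordinate after another produces $X\sim Q$ in runtime $\Oh(\sum_iM_i)$.
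The accepted indices are geometric with means $M_i$ and are independent of $X$.
Even conditionally on $X$, their gamma codes therefore have expected total length at most
\[
\Lambda=n+2\sum_{i=1}^n\log M_i .
\]

\textit{Adaptive Greedy Rejection Sampling:}
Given nested sets $B_1\supseteq B_2\supseteq\cdots$, called bounds, AGRS puts $L_0=0$ and
\begin{equation}
S_k=\int(r-L_{k-1})^+\,dP,\qquad L_k=L_{k-1}+\frac{S_k}{P(B_k)},\qquad \lvl_k=\{r\ge L_k\}. \label{eq:agrs}
\end{equation}
In step $k$ it draws $X_k$ from $P$ conditioned on $B_k$. It accepts with probability $P(B_k)(r(X_k)-L_{k-1})/S_k$, clipped to $[0,1]$.
If $\lvl_{k-1}\subseteq B_k$ for all $k$, then the output has law $Q$ and the final step $K$ satisfies $\Prob[K\ge k]=S_k$ \cite[Theorem~III.1 and Lemma~III.1]{agrs}.
When $B_k$ is an interval, dithered quantization conveys $X_k$ in about $-\log P(B_k)$ bits \cite{hybrid,agrs}.

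\textit{Related Techniques:}
The construction closest to ours is that of Zhao and Li \cite{zhaoli}.
They combine rejection sampling with randomly permuted and shifted linear codes to simulate additive exchangeable noise over finite fields. Our Lemma~\ref{lem:proposal} is an analogue of their formula for the law of a proposal.
Sriramu and Wagner \cite{sw} group samples by their quantized log-density ratio, as we do.
Searching a random tree code is classical in lossy compression \cite{jelinek,gallager}, and beam search was used for approximate channel simulation in \cite{irec}.
Planting a path in a random tree is a standard device for branching random walks \cite{lyons}.
Correcting for an unknown probability by flipping coins with that bias is in the spirit of Bernoulli factories \cite{factory}.

\section{Tree-Coded Rejection Sampling}
\label{sec:tcrs}
\noindent
AGRS is fast when Alice can convey proposals that are already concentrated where $r$ is large.
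We obtain such proposals by searching a random code with $2^\ell$ codewords for one with $r\approx2^\ell$.
The codewords are a sparse random subset of the leaves of a tree.
The tree lets Alice discard a prefix once its log-density falls $a$ bits behind a linear schedule, which leaves only about $4^a$ prefixes, up to polynomial factors.
Sparsity keeps the close relatives of a good codeword out of the code.

The parties share integers $a,\ell_0,\lmax\ge0$ and $w\ge1$. Define the \textit{level} of a point as
\[
\ell(x)=\max\{0,\lceil\imath(x)\rceil-5\}.
\]
Then $r(x)\le2^{\ell(x)+5}$ always, and $r(x)>2^{\ell(x)+4}$ whenever $\ell(x)\ge1$.

\textit{Tree codes:}
Fix $\ell\in[\lmax]$ and let
\[
h=a+5+\lceil\log n\rceil,\qquad m_0=0,\qquad m_t=h+\lceil t\ell/n\rceil\quad(t\in[n]).
\]
The nodes at depth $t$ are the binary strings of length $m_t$. The children of a node are its extensions at the next depth.
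A \textit{tree code of level $\ell$} consists of three independent objects: an order $\pi$, a uniform $\alpha\in[0,1)^n$, and a uniform matrix $G\in\mathbb{F}_2^{m_n\times\ell}$.
For a leaf $u$, let $[u]_m$ be the integer whose binary digits are the first $m$ bits of $u$. Define $c(u)\in[0,1)^n$ by
\[
c(u)_{\pi(t)}=\alpha_t\,[u]_{m_t}\bmod 1 .
\]
Given a \textit{dither} $V\in[0,1)^n$, the codeword of a message $j\in\mathbb{F}_2^\ell$ is $V+c(Gj)$.
Shared dithers are drawn from $P$, independently of the code.
All leaves $u$ below a node at depth $t$ give the same value of $r_t^\pi(V+c(u))$, which we call the \textit{score} of the node.

\textit{The search:}
Alice keeps the root and explores the tree breadth first.
A child at depth $t$ of a kept node is kept if its score is at least $2^{t\ell/n-a}$.
She gives up as soon as more than $N=n2^{h+a+6}$ non-root nodes have been kept.
Otherwise she considers the messages $j$ such that $Gj$ is a kept leaf and the codeword of $j$ has level $\ell$.
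If there is exactly one, the search returns it. If not, it returns nothing.
A code of level $0$ has only the empty message, with $c=0$ and codeword $V$. The search returns this message if and only if $\ell(V)=0$.

\textit{Trials:}
A \textit{trial at $x$} tests whether the search would find $x$ if it were a codeword.
It fails if $\ell(x)>\lmax$.
Otherwise Alice privately draws a fresh code of level $\ell(x)$ and a uniform message $J$, and sets $V=x-c(GJ)$.
The trial succeeds if the search returns $J$.
Let $\theta(x)$ be the probability of success. Alice never needs to compute it.

\textit{Labels:}
Let $f^*=\lceil\log(\Lambda+1)\rceil$ and $W(x)=\lfloor(\ell(x)-\ell_0)/w\rfloor$, so that $W(x)$ indexes a window of $w$ consecutive levels.
To \textit{label} $x$, Alice runs $f^*$ independent trials at $x$.
If all fail, the label is the escape symbol $\esc$.
Otherwise it is $(W(x),F)$, where $F$ counts the failures before the first success.

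Algorithm~\ref{alg:tcrs} labels a private sample $X_0$. It then draws a second sample, which Bob can reproduce, from the conditional law of $X_0$ given the label $\Gamma$.
Let $K$ be the step in which it stops.
Put $p_\gamma=\Prob[\Gamma=\gamma]$, $\epsilon_\esc=1$, and $\epsilon_\gamma=1/(32w)$ for $\gamma\ne\esc$.
We first show that the output is exact for every choice of the parameters.

\begin{theorem}
\label{thm:correct}
Given $\Gamma=\gamma$, the index $K$ is geometric with mean $1/(\epsilon_\gamma p_\gamma)$. Moreover, $X_K\sim Q$.
\end{theorem}
\begin{proof}
We begin with the law of a proposal.
\begin{lemma}
\label{lem:proposal}
For a random code of level $\ell\in[0:\lmax]$ with dither $V\sim P$, the probability that the search returns a message with codeword in a Borel set $A$ is
\[
2^\ell\int_A\Ind[\ell(x)=\ell]\,\theta(x)\,dP(x).
\]
\end{lemma}
\begin{proof}
For a fixed code and message $j$, the substitution $x=V+c(Gj)$ preserves $P$.
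A returned codeword always has level $\ell$. Hence the probability equals
\[
\sum_{j}\int_A\Ind[\ell(x)=\ell]\;\Prob[\text{the search with dither }x-c(Gj)\text{ returns }j]\,dP(x).
\]
When $\ell(x)=\ell$, the inner probabilities sum over $j$ to $2^\ell\theta(x)$.
\end{proof}
Let $Q_\gamma(A)=\Prob[X_0\in A,\Gamma=\gamma]$. By the definition of the labels,
\[
dQ_\esc=(1-\theta)^{f^*}dQ,\qquad dQ_{(i,f)}=\Ind[W(x)=i]\,\theta(1-\theta)^f\,dQ .
\]
Given $\Gamma$, the steps are i.i.d.
If $\Gamma=\esc$, a step accepts a point of $A$ with probability $Q_\esc(A)$.
If $\Gamma=(i,f)$, we average Lemma~\ref{lem:proposal} over the $w$ levels in window $i$, recalling that $\theta(x)=0$ when $\ell(x)>\lmax$.
A step then accepts a point of $A$ with probability
\[
\frac1w\int_A\Ind[W(x)=i]\;2^{\ell(x)}\theta(x)\cdot2^{-\ell(x)-5}r(x)\cdot(1-\theta(x))^f\,dP(x)=\frac{Q_{(i,f)}(A)}{32w}.
\]
In both cases the probability is $\epsilon_\gamma Q_\gamma(A)$.
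So, given $\Gamma=\gamma$, the index $K$ is geometric with the stated mean and $X_K$ has law $Q_\gamma/p_\gamma$.
Averaging over $\gamma$ gives $\sum_\gamma Q_\gamma=Q$.
\end{proof}

Alice's message starts with one bit that says whether $\Gamma=\esc$.
If so, she sends the gamma codes of $K$ and of the $n$ indices that describe $X_K$.
If not, she sends the sign of $W$, the gamma codes of $|W|+1$ and $\lceil K/w\rceil$, the residue of $K$ modulo $w$ in $\lceil\log w\rceil$ bits, and finally $J_K$ in $\ell_K$ bits.
From $W$ and $K$, Bob finds $\ell_K$, the code and the dither. He then evaluates a single codeword.

Call a point $x$ with $r(x)>0$ \textit{steady} if $\ell(x)\le\lmax$ and, with probability at least $3/4$ over $\pi$,
\begin{equation}
\max_{t\in[n]}\Big|\log r_t^\pi(x)-\frac tn\,\imath(x)\Big|\le a. \label{eq:tube}
\end{equation}

\begin{theorem}
\label{thm:length}
Let $\delta$ be the probability that $X\sim Q$ is not steady. The codelength of TCRS is at most
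\[
D+\log w+6\log\Big(1+\frac{\Exp_Q|\imath-\ell_0|}{w}\Big)+3\delta\Lambda+\Oh(1).
\]
\end{theorem}
\begin{proof}
The main step is to show that steady points are easy to find.
\begin{lemma}
\label{lem:plant}
If $x$ is steady, then $\theta(x)\ge1/2$.
\end{lemma}
\begin{proof}
If $\ell(x)=0$, then $\theta(x)=1$. So let $\ell=\ell(x)\ge1$.
Fix $J$ and an order $\pi$ satisfying \eqref{eq:tube}. Since $\ell\le\imath(x)\le\ell+5$,
\[
2^{t\ell/n-a}\le r_t^\pi(x)\le2^{t\ell/n+a+5}\qquad(t\in[n]).
\]
Call the path from the root to $GJ$ the \textit{spine}.
By the lower bound, every node on the spine passes the score test. By the upper bound,
\begin{equation}
\sum_{k=0}^n2^{-m_k}r_k^\pi(x)\le1+n2^{a+5-h}\le2. \label{eq:spine}
\end{equation}
Condition on $G$, and consider a node at depth $t$ whose last ancestor on the spine has depth $k\le t$.
Its coordinates $\pi(1),\dots,\pi(k)$ agree with those of $x$.
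For $k<s\le t$, its coordinate $\pi(s)$ is $x_{\pi(s)}$ plus a nonzero integer multiple of $\alpha_s$, modulo $1$.
These coordinates are independent and uniform, so the expected score of the node is $r_k^\pi(x)$.
We use this to bound the two ways in which the trial can fail.

\textbf{Too many nodes.}
There are at most $2^{m_t-m_k}$ nodes with given $t$ and $k$.
By Markov's inequality and \eqref{eq:spine}, the expected number of nodes off the spine that pass the score test is at most
\[
\sum_{t=1}^n\sum_{k<t}2^{m_t-m_k}\,r_k^\pi(x)\,2^{a-t\ell/n}\le n2^{h+a+2}.
\]
Since $N-n\ge8n2^{h+a+2}$, the search gives up with probability at most $1/8$.

\textbf{A second message.}
Now average over $G$ as well.
For $j\ne J$, the vector $Gj-GJ$ is uniform, so $Gj$ follows the spine down to depth $k$ with probability $2^{-m_k}$.
By \eqref{eq:spine}, the expected value of $r$ at the codeword of $j$ is at most $2$.
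Level $\ell$ requires $r>2^{\ell+4}$, which thus has probability at most $2^{-\ell-3}$.
Hence some $j\neq J$ has a codeword of level $\ell$ with probability at most $1/8$.

If neither event occurs, the search returns $J$. Therefore $\theta(x)\ge\frac34\cdot\frac34>\frac12$.
\end{proof}
Let $\chi=\Exp[\log(1+|W(X_0)|)]$. We bound the expected length of each part of the message.
\begin{itemize}
\item By Lemma~\ref{lem:plant}, $p_\esc\le\delta+2^{-f^*}$. Acceptance in an escape step is independent of the coordinatewise indices. They therefore cost at most $p_\esc\Lambda\le\delta\Lambda+1$.
\item The window costs at most $2+2\chi$.
\item By Theorem~\ref{thm:correct}, given $\Gamma=\gamma$, the gamma-coded integer $K$ or $\lceil K/w\rceil$ has mean at most $33/p_\gamma$. By Jensen's inequality, $K$ costs at most $\log w+2\Entropy[\Gamma]+\Oh(1)$ in total.
\item The message $J_K$ has $\ell(X_K)\le\imath(X_K)^+$ bits. By \eqref{eq:parts}, it costs at most $D+1$.
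\end{itemize}
To bound the entropy $\Entropy[\Gamma]$, describe $\Gamma$ by the escape bit, the code for the window, and $F+1$ in unary.
The last part has mean length at most $2$ when $X_0$ is steady, and length at most $f^*\le\Lambda+1$ otherwise.
Thus $\Entropy[\Gamma]\le2\chi+\delta\Lambda+6$, and the codelength is at most $D+\log w+6\chi+3\delta\Lambda+\Oh(1)$.
Finally, $\ell_0\ge0$ gives $|\ell(x)-\ell_0|\le|\imath(x)-\ell_0|+5$.
Hence $\chi\le\log(7+\Exp_Q|\imath-\ell_0|/w)$ by Jensen's inequality.
\end{proof}

\begin{theorem}
\label{thm:runtime}
We have $\Exp[K]\le1+32(\lmax+2w)f^*$, and the runtime of TCRS is at most
\[
\poly(n,a,w,\lmax)\,(f^*)^2\;2^{2a+\lmax/n}+\Oh\Big(\sum_iM_i\Big).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:correct}, each label of positive probability contributes $1/\epsilon_\gamma$ to $\Exp[K]$.
At most $\lmax/w+2$ windows meet $[0:\lmax]$, and $F$ takes at most $f^*$ values. This proves the first claim.

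The root has at most $2^{h+1+\lmax/n}$ children, and every other node has at most $2^{1+\lmax/n}$.
So a search computes $\Oh(N2^{\lmax/n})=\Oh(n^22^{2a+\lmax/n})$ scores.
For each kept leaf $u$, Gaussian elimination counts the solutions of $Gj=u$ and finds one if there is any.
The labelling and each step use at most $f^*$ searches.
Coordinatewise sampling is used once for $X_0$ and once per escape step.
The expected number of escape steps is at most $1$, so by Wald's identity this costs $\Oh(\sum_iM_i)$.
\end{proof}

For $n=1$, take $a=\ell_0=0$, $\lmax=\lceil\infD{Q}{P}\rceil$, $w=\lceil D\rceil+1$ and $P_1'=P$.
Then $\delta=0$, and we recover the guarantees of GRS up to a constant in the codelength and a factor polynomial in $\infD{Q}{P}$ in the runtime.
For large $n$ the exponent $2a+\lmax/n$ can be far smaller than $D$, as our main result shows.

\begin{theorem}
\label{thm:product}
Let the parties share $\lambda\ge1$ and $\bar D\ge0$.
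There are parameters for which the following holds.
For every product target $Q=Q_1\otimes\dots\otimes Q_n$ with $\infD{Q_i}{P_i}\le\lambda$ for all $i$ and $D\le\bar D$, TCRS has
\[
\text{codelength}\le D+\log(\bar D+1)+\Oh(1),\qquad
\text{runtime}\le n^{\Oh(1)}\,2^{\Oh(\lambda^2+\sqrt{\lambda\bar D})}.
\]
\end{theorem}
\begin{proof}
Take $\pi$ uniformly random, and write $\xi_i=\log q_i(x_i)$, so that $\imath(x)=\sum_i\xi_i$.
\begin{lemma}
\label{lem:perm}
For a product target and uniform $\pi$, a point $x$ with $r(x)>0$ and $\ell(x)\le\lmax$ is steady if $8\sum_i(\xi_i-y)^2\le a^2$ for some real $y$.
\end{lemma}
\begin{proof}
The mean minimizes the sum of squares, so $v=\sum_i(\xi_i-\imath(x)/n)^2\le a^2/8$. We may assume $v>0$, and hence $n\ge2$.
Let $Y_t=\log r_t^\pi(x)-t\,\imath(x)/n$.
This is a sum of $t$ draws without replacement from $n$ numbers whose sum is zero.
Hence $Y_t/(n-t)$ is a martingale \cite{serfling}, and $\Exp[Y_t^2]=\frac{t(n-t)}{n(n-1)}v$.
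With $k=\lfloor n/2\rfloor$, Doob's inequality gives
\[
\Prob\Big[\max_{t\le k}|Y_t|>a\Big]\le\frac{(n-1)^2}{a^2}\cdot\frac{\Exp[Y_k^2]}{(n-k)^2}\le\frac v{a^2}\le\frac18 .
\]
Reversing the order gives the same bound for $t\ge n-k$.
\end{proof}
Since $D\le n\lambda$, we may assume $\bar D\le n\lambda$.
Choose $P'_i$ uniform, $M_i=2^\lambda$, $\ell_0=0$, $w=\lceil\bar D\rceil+1$ and $\lmax=\lceil n\lambda\rceil$.
Then $\Lambda\le3n\lambda$ and $\ell(X)\le\lmax$ almost surely. Also $\Exp_Q|\imath|\le2w$ by \eqref{eq:parts}.

It remains to choose $a$. Let $\varphi(q)=q\log q-(q-1)\log e$, which is positive for $q\ne1$ and satisfies $\sum_i\int\varphi(q_i)=D$.
The ratio $\sqrt q\log^2q/\varphi(q)$ on $(0,1)$ and the ratio $q\log^2q/((1+\log q)\varphi(q))$ on $(1,\infty)$ are continuous and have finite limits at the endpoints. Both are therefore bounded.

Put $b=\lambda^2+2\log n$ and $\eta=1/(4b)$.
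If $-b\le\xi_i\le0$, then $e^{\eta\xi_i^2}\le e^{|\xi_i|/4}\le q_i^{-1/2}$.
If $0\le\xi_i\le\lambda$, then $e^{\eta\xi_i^2}\le2$.
Using $e^y-1\le ye^y$, we obtain an absolute constant $C$ with
\[
\Exp_Q\big[(e^{\eta\xi_i^2}-1)\Ind[\xi_i\ge-b]\big]
\le\eta\int_{q_i\le1}\sqrt{q_i}\log^2q_i+2\eta\int_{q_i>1}q_i\log^2q_i
\le C\eta\lambda\int\varphi(q_i).
\]
By independence, $\Sigma=\sum_i\xi_i^2\Ind[\xi_i\ge-b]$ satisfies $\Exp_Q[e^{\eta\Sigma}]\le e^{C\eta\lambda\bar D}$.
So $\Sigma>C\lambda\bar D+4b^2$ has probability at most $e^{-b}$.
Moreover, $Q(\xi_i<-b)\le2^{-b}$ for each $i$.
With $a=\lceil(8C\lambda\bar D+32b^2)^{1/2}\rceil$, Lemma~\ref{lem:perm} gives $\delta\le2n2^{-b}=2^{1-\lambda^2}/n$.
Thus $\delta\Lambda=\Oh(1)$ and $a=\Oh(\sqrt{\lambda\bar D}+\lambda^2+\log n)$.
Theorems~\ref{thm:length} and~\ref{thm:runtime} finish the proof.
\end{proof}

If Alice knows $D$, no bound needs to be agreed in advance.
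She can announce the power of two $\bar D\in[D+2,2D+4)$ in $\Oh(\log\log(D+4))$ bits.
When the target is random and $\Exp[D]=I$ is shared, she can instead announce $k=\lceil(D+1)/(I+1)\rceil$ and use $\bar D=k(I+1)\le D+I+2$.
Since $\Exp[k]\le2$, the average codelength is then $I+\log(I+1)+\Oh(1)$, which is the bound of \cite{agrs} for GRS up to a constant.

We next show that the dependence on $a$ is nearly the best possible when the target is accessed through its marginals.
Let $P$ be uniform on $\{0,1\}^n$, and let $z$ assign a bit $z_v$ to every string $v$ of length less than $n$.
Under the target $Q_z$, the bit that follows a prefix $v$ equals $z_v$ with probability $2/3$.
The divergence $D$ does not depend on $z$.
Alice learns about $z$ by querying bits $z_v$ of her choice, so evaluating a marginal in the identity order takes at most $n$ queries.

\begin{theorem}
\label{thm:lower}
Suppose a protocol simulates every $Q_z$ exactly, with redundancy at most $\Delta\ge1$ and at most $T\ge1$ queries in expectation. Then
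\[
\Delta\,\big(\Delta+\log(nT)\big)^2=\Omega(n).
\]
In particular, $\Delta=\Oh(\log n)$ forces $T\ge2^{\Omega(\sqrt{n/\log n})}$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It places no restriction on the protocol or on its computation between queries.
For comparison, under $Q_z$ the increments of $\log r_t$ are i.i.d.\ with values $\log\frac43$ and $\log\frac23$.
By Hoeffding's inequality, $|\log r_t-tD/n|\le\sqrt{n\ln n}$ for all $t$, except with probability $2/n$.
Run TCRS with the identity order, $a=\lceil2\sqrt{n\ln n}\rceil$, $w=\lceil\sqrt n\rceil$, $\ell_0=\lceil D\rceil$, $\lmax=n$ and $M_i=4/3$.
Its redundancy is $\frac12\log n+\Oh(1)$ and its runtime is $2^{\Oh(\sqrt{n\log n})}$.
The query complexity of this family at that redundancy is therefore $2^{n^{1/2+o(1)}}$.

\section{Memoryless and Gaussian Channel Simulation}
\noindent
We now let the target be random and drop the uniform bound on the density ratio.
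Let $(Z,X)$ be a pair of random variables with $I=I[X;Z]$.
Alice sees i.i.d.\ copies $Z_1,\dots,Z_n$ of $Z$. Her target is $\bigotimes_iP_{X\mid Z_i}$, and $P=P_X^{\otimes n}$.
We assume that there is a proposal $P'$ with
\begin{equation}
\tau=\Exp\big[2^{\infD{P_{X\mid Z}}{P'}}\big]<\infty. \label{eq:tau}
\end{equation}
By \cite[Theorem~III.3]{agrs}, $\tau$ is the expected runtime of GRS on one letter with proposal $P'$. On $n$ letters it is $\tau^n\ge2^{nI}$.
Every channel with a finite output alphabet satisfies \eqref{eq:tau}.

\begin{theorem}
\label{thm:memoryless}
Under \eqref{eq:tau}, the information density of $(Z,X)$ has finite variance $\omega^2$.
With suitable parameters, TCRS simulates the $n$ letters exactly and has, on average over the input,
\[
\text{codelength}\le nI+\tfrac12\log n+\Oh(1),\qquad
\text{runtime}=\Oh\big(2^{5.66\sqrt{n(\omega^2+1)}}\big).
\]
The implied constants depend only on the law of $(Z,X)$ and on $P'$.
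\end{theorem}
\begin{proof}
Since $I\le\log\tau<\infty$, we have $P_{X\mid Z}\ll P_X$ almost surely.
Discarding the part of $P'$ singular to $P_X$ and renormalizing does not increase $\tau$.
After the reduction of Section~\ref{sec:background}, $P_X$ is uniform, $P'$ has a density $p'$, and $P_{X\mid Z}$ has a density $q_Z\le Mp'$, where $M=2^{\infD{P_{X\mid Z}}{P'}}$.
The information density $\xi=\log q_Z(X)$ satisfies $\Exp[2^{-\xi}]\le1$ and, by the Cauchy--Schwarz inequality,
\[
\Exp[2^{\xi/2}]\le\sqrt{\Exp[M]\,\Exp[p'(X)]}\le\sqrt\tau .
\]
So all moments of $\xi$ are finite, and by \eqref{eq:tau} so are those of $\log M$.

Take $\pi$ uniform and $P_i'=P'$, let $M_i$ be the value of $M$ at $Z_i$, and set
\[
\ell_0=\lceil nI\rceil,\qquad w=\lceil\sqrt n\rceil,\qquad \lmax=\lceil n(I+1)\rceil,\qquad a=\big\lceil\sqrt{8n(\omega^2+1)}\big\rceil .
\]
Under the joint law of inputs and outputs, the $\xi_i$ are i.i.d.\ copies of $\xi$.
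By Lemma~\ref{lem:perm}, the output is steady unless $\sum_i\xi_i>n(I+1)$ or $\sum_i(\xi_i-I)^2>n(\omega^2+1)$.
Chebyshev's inequality gives $\Exp[\delta]=\Oh(1/n)$.
The mean and variance of $\Lambda$ are $\Oh(n)$, and $\delta^2\le\delta$. Hence
\[
\Exp[\delta\Lambda]\le\Exp[\delta]\,\Exp[\Lambda]+\sqrt{\Exp[\delta]\operatorname{Var}[\Lambda]}=\Oh(1).
\]
Also $\Exp[D]=nI$ and $\Exp|\imath-\ell_0|\le\omega\sqrt n+1$.
Averaging Theorem~\ref{thm:length} and applying Jensen's inequality gives the codelength.
Since $\Exp[(f^*)^2]=\Oh(n^2)$, Theorem~\ref{thm:runtime} gives runtime $\poly(n)\,2^{2a}+\Oh(n\tau)$.
The claim follows because $2\sqrt8<5.66$.
\end{proof}

For non-singular channels, the coefficient $\frac12$ cannot be lowered even with unlimited computation \cite{sw,fsw}.
Applying the theorem to blocks of about $\log^2n$ letters instead gives polynomial runtime with redundancy $\Oh(n\log\log n/\log^2n)$.

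\textit{Gaussian channels:}
Let $X\mid\mu\sim\Normal(\mu,\rho^2\mathrm{I}_d)$ with $\mu\sim\Normal(0,\sigma^2\mathrm{I}_d)$.
Flamich and Theis showed that the average runtime of GRS is infinite with the marginal as its proposal, and finite but exponential in $d$ with an overdispersed one.
Their overdispersed proposal $P'=\Normal(0,\rho^2+2\sigma^2)$ satisfies \eqref{eq:tau} with $\tau=\sqrt{2+4\sigma^2/\rho^2}$.
Furthermore, $\omega^2=\frac{\sigma^2}{\sigma^2+\rho^2}\log^2e<2.09$.
For fixed $\sigma/\rho$, Theorem~\ref{thm:memoryless} thus simulates the channel exactly with
\[
\frac d2\log\Big(1+\frac{\sigma^2}{\rho^2}\Big)+\frac12\log d+\Oh(1)\ \text{ bits}\qquad\text{in runtime}\qquad\Oh\big(2^{10\sqrt d}\big).
\]
Overdispersion affects the message only in the rare escape steps, so it costs $\Oh(1)$ bits in total.

\textit{AGRS in one dimension:}
Let $d=1$, and let $\lvl_k^0$ be the level sets of AGRS for the centred target $\Normal(0,\rho^2)$, run with $B_k=\lvl_{k-1}^0$.
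Flamich and Theis proposed using intervals of mass $P(\lvl_{k-1}^0)$ for every $\mu$, so that Bob knows the masses in advance.
They conjectured that such intervals can always cover the level sets, and that the resulting runtime is linear in $D$.
Other samplers have since achieved linear runtime \cite{gprs,grc}. The next result settles the conjecture itself.
Here $K$ is the final step of AGRS and $\log^*$ is the iterated logarithm.

\begin{theorem}
\label{thm:conjecture}
For every $\mu$ there are nested intervals $B_k\supseteq\lvl_{k-1}$ with $P(B_k)=P(\lvl^0_{k-1})$.
With these bounds AGRS is correct, $\Exp[K\mid\mu]\le2D+11$, and $\Exp[K]\le\log^*(I[X;\mu]+2)+\Oh(1)$.
\end{theorem}
The proof is in Appendix~\ref{app:conjecture}.

\section{Discussion and Future Work}
\noindent
For product targets with bounded factors, and for memoryless channels, the price of logarithmic redundancy is far below both $2^{\infD{Q}{P}}$ and $2^{\KLD{Q}{P}}$.
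TCRS reduces the exponent to the order of its square root, and for autoregressive targets accessed through queries this is optimal up to logarithmic factors.
The gain is asymptotic.
Our constants are large, the additive constant in the codelength is much worse than that of \cite{li2026}, and nothing is gained for targets without tractable marginals.

Three questions remain.
First, Theorem~\ref{thm:lower} does not apply to product targets. Can a nontrivial binary symmetric channel be simulated with redundancy $\Oh(\log n)$ in time $2^{o(\sqrt n)}$?
Second, the upper and lower bounds for the family $Q_z$ differ by a factor $\log n$ in the exponent.
Third, singular channels admit constant redundancy \cite{ringtoss,li2026}, and we do not know whether all of them admit it in subexponential time.

\appendices

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}
\noindent
We show that a short message found with few queries must follow a path on which a certain random walk stays in a narrow strip. We then show that such paths are unlikely to exist.
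The use of unexplored subtrees follows Addario-Berry and Maillard \cite{abm}. Confinement estimates were used for search lower bounds by Pemantle \cite{pemantle}.

Let the $z_v$ be independent fair bits. Let $R$ collect all shared and private randomness of both parties, which is independent of $z$.
Given $R$, the protocol is deterministic.
By Kraft's inequality there is a probability distribution $p$ on $\{0,1\}^n$, depending only on $R$, such that a message that decodes to $x$ has length at least $-\log p(x)$.
For a string $v$, let $p(v)$ and $Q_z(v)$ be the probabilities of starting with $v$. Put
\[
r(v)=2^{|v|}Q_z(v),\qquad \Psi(v)=\log\big(p(v)r(v)\big).
\]
Then $\Psi=0$ at the root. For fixed $v$, the number $r(v)$ is a product of independent factors, each uniform on $\{\frac23,\frac43\}$ and so of mean $1$.

\textit{The endpoint.}
The output $X$ satisfies $\Exp[\log r(X)]=D$, so $\Exp[-\Psi(X)]\le\Delta$.
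Also
\[
\Exp[\Psi(X)^+]\le\Exp[2^{\Psi(X)}]\le\Exp\Big[\sum_xp(x)r(x)\Big]=1.
\]
Hence $\Exp[\Psi(X)^-]\le\Delta+1$. With $B=4(\Delta+1)$, we have $\Psi(X)\ge-B$ with probability at least $3/4$.

\textit{No steep rises.}
Append one query, at the parent of $X$, to Alice's run.
Call a node $u$ \textit{touched} if some query lies in the subtree rooted at $u$.
Every proper prefix of $X$ is touched, and the expected number of touched nodes is at most $n(T+1)$.
For $p(u)>0$, let
\[
Y_u=\sum_{v\succeq u}2^{\Psi(v)-\Psi(u)},
\]
where $v$ ranges over $u$ and its descendants. For $p(u)=0$, let $Y_u=0$.
Given $R$, the variable $Y_u$ depends only on the bits in the subtree of $u$. Each depth contributes at most $1$ to its mean, so $\Exp[Y_u\mid R]\le n+1$.
Until its first query in this subtree, the run sees only bits outside it.
Given $R$, the event that $u$ is touched is therefore independent of $Y_u$. It follows that
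\[
\Exp\Big[\sum_{u\text{ touched}}Y_u\Big]\le n(n+1)(T+1).
\]
Let $A=\log(4n(n+1)(T+1))$. With probability at least $3/4$, every touched $u$ has $Y_u\le2^A$.

Call a leaf $x$ \textit{confined} if $\Psi(x)\ge-B$ and $\Psi(v)\in[-A-B,A]$ for all prefixes $v$ of $x$.
Suppose both events above hold.
The bound at the root gives $\Psi(v)\le A$ for every $v$. The bound at a proper prefix $v$ of $X$ gives $\Psi(v)\ge\Psi(X)-A$.
So $X$ is confined with probability at least $1/2$.

\textit{Confined leaves are rare.}
Fix $R$ and a leaf $x$ with $p(x)>0$.
Let $\widehat\Prob$ be the law of $z$ reweighted by the density $r(x)$.
Since confinement implies $2^Bp(x)r(x)\ge1$,
\[
\Prob[x\text{ is confined}\mid R]\le2^Bp(x)\,\widehat\Prob[x\text{ is confined}].
\]
Under $\widehat\Prob$, the indicators that $x_t=z_{x_1\cdots x_{t-1}}$ are i.i.d.\ Bernoulli$(2/3)$.
Because $\log\frac43-\log\frac23=1$, the value of $\Psi$ along $x$ is their partial sum plus a term that does not depend on $z$.
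Take $\lfloor n/m\rfloor$ disjoint blocks of $m$ consecutive steps.
Confinement forces the binomial sum of each block into a fixed set of at most $4A+2B+1$ integers.
Each integer has probability $\Oh(m^{-1/2})$, so for some $m=\Oh((A+B)^2)$ each block complies with probability at most $1/2$.
The blocks are independent. Summing over $x$ and averaging over $R$ gives
\[
\tfrac12\le2^{B-\lfloor n/m\rfloor}.
\]
Thus $n\le(B+2)m=\Oh\big(\Delta(\Delta+\log(nT))^2\big)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:conjecture}}
\label{app:conjecture}
\noindent
We work on the real line and rescale so that $\sigma^2+\rho^2=1$ and $P=\Normal(0,1)$. By symmetry, let $\mu\ge0$. Then
\[
r(x)=\zeta e^{-(x-\nu)^2/(2\kappa^2)},\qquad \nu=\frac{\mu}{\sigma^2},\qquad\kappa=\frac\rho\sigma,\qquad\zeta=\frac1\rho e^{\mu^2/(2\sigma^2)}.
\]
Define the smooth increasing function $g$ on $[0,\infty)$ by $P(|x-\nu|\le g(t))=P(|x|\le t)$.
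Then $g(0)=0$. Centred intervals have the largest mass for their length, so $g(t)\ge t$. The triangle inequality gives $g(t)\le t+\nu$.

\begin{lemma}
\label{lem:convex}
The function $\psi$ on $(0,1]$ defined by $\psi(e^{-t^2/(2\kappa^2)})=e^{-g(t)^2/(2\kappa^2)}$ is convex.
\end{lemma}
\begin{proof}
We first show that $g$ is concave. Let $U(y)=y^2/2-\ln\cosh(\nu y)$.
Differentiating the definition of $g$ gives $\ln g'=U(g)-t^2/2+\nu^2/2$.
Hence $\phi=g''/g'$ satisfies
\begin{align*}
\phi&=U'(g)g'-t,\\
\phi'&=U''(g)(g')^2+(\phi+t)\phi-1,\\
\phi''&=U'''(g)(g')^3+2U''(g)(g')^2\phi+(\phi'+1)\phi+(\phi+t)\phi'.
\end{align*}
The function $U'(y)=y-\nu\tanh(\nu y)$ is convex on $[0,\infty)$ and vanishes at $0$.
So $U'''\ge0$, and $U'(g)>0$ implies $U''(g)>0$.
Since $\phi>0$ implies $U'(g)>0$, we get $\phi''>0$ wherever $\phi>0$ and $\phi'\ge0$.

Suppose that $\phi$ is positive somewhere.
As $\phi(0)=0$, the mean value theorem gives a point at which both $\phi$ and $\phi'$ are positive.
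From that point on both increase, so $g'$ grows at least exponentially. This contradicts $g(t)\le t+\nu$.

Thus $g$ is concave, and $g'$ and $g(t)/t$ are nonincreasing.
Both are at least $1$, because $g(t)\ge t$ for all $t$. Hence $g^2-t^2$ is nondecreasing.
Therefore
\[
\psi'\big(e^{-t^2/(2\kappa^2)}\big)=\frac{g(t)}t\,g'(t)\,e^{-(g(t)^2-t^2)/(2\kappa^2)}
\]
is nonincreasing in $t$, which means that $\psi'$ is nondecreasing.
\end{proof}

\textit{Correctness.}
Write $\lvl_k^0=[-R_k,R_k]$, with $R_0=\infty$.
Let $T_k$ have the law of $|x|$ under $P$ conditioned on $|x|\le R_{k-1}$.
For the centred target, \eqref{eq:agrs} says that $L_k$ is the $P$-average of $r$ over $\lvl_{k-1}^0$. That is,
\begin{equation}
e^{-R_k^2/(2\kappa^2)}=\Exp\big[e^{-T_k^2/(2\kappa^2)}\big]. \label{eq:radius}
\end{equation}
For general $\mu$, the recursion \eqref{eq:agrs} depends on the bounds only through their prescribed masses.
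The set $E=\{|x-\nu|\le g(R_{k-1})\}$ has mass $P(\lvl_{k-1}^0)$, and $S_k\ge\int_E(r-L_{k-1})\,dP$.
So $L_k$ is at least the $P$-average of $r$ over $E$.
By Lemma~\ref{lem:convex}, Jensen's inequality and \eqref{eq:radius},
\[
L_k\ge\zeta\,\Exp\big[e^{-g(T_k)^2/(2\kappa^2)}\big]\ge\zeta e^{-g(R_k)^2/(2\kappa^2)}.
\]
Hence $\lvl_k\subseteq\{|x-\nu|\le g(R_k)\}$ and $P(\lvl_k)\le P(\lvl_k^0)$.
Start from $B_1=\mathbb{R}$.
Inductively, $\lvl_k\subseteq B_k$ are intervals with $P(\lvl_k)\le P(\lvl_k^0)\le P(B_k)$.
So there is an interval $B_{k+1}$ between them of mass $P(\lvl_k^0)$.
These bounds satisfy the correctness condition recalled in Section~\ref{sec:background}.

\textit{Runtime for each target.}
By \eqref{eq:radius} and Jensen's inequality, $R_k^2\le\Exp[T_k^2]$. In particular $R_1\le1$.
For $k\ge2$ the density of $T_k$ decreases on $[0,R_{k-1}]$, so $R_k^2\le R_{k-1}^2/3$.
Thus $P(\lvl_k)\le P(\lvl_k^0)\le R_k\le3^{-(k-1)/2}$, and
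\[
\Prob[K>k\mid\mu]=S_{k+1}\le Q(\lvl_k)\le Q(\imath>k/2)+2^{k/2}3^{-(k-1)/2}.
\]
Summing over $k\ge1$ and using \eqref{eq:parts} gives $\Exp[K\mid\mu]\le1+2(D+1)+8$.

\textit{Average runtime.}
Here $I=I[X;\mu]=\log(1/\rho)$.
If $\sigma^2<1/2$, then $I<1/2$ and the last bound gives $\Exp[K]\le12$. So assume $\sigma^2\ge1/2$.
Let $y_k=R_k^2/\kappa^2$, so that $y_1\le4^I$.
If $y_k\ge16$, the decreasing density of $T_{k+1}$ gives $\Prob[T_{k+1}\le\kappa]\ge\kappa/R_k$.
Then \eqref{eq:radius} yields $y_{k+1}\le1+\ln y_k\le\log y_k$.
Hence $R_{k_0}\le4\kappa$ for some $k_0\le\log^*(I+2)+\Oh(1)$. For $j\ge0$,
\[
\Prob[K>k_0+j\mid\mu]\le\zeta R_{k_0+j}\le\frac4\sigma\,e^{\mu^2/(2\sigma^2)}\,3^{-j/2}.
\]
Bounding each term by $1$ as well, we get $\Exp[K\mid\mu]\le k_0+\Oh(1+\mu^2/\sigma^2)$.
Averaging over $\mu\sim\Normal(0,\sigma^2)$ completes the proof. \hfill$\square$

\end{document}
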